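\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Bounds beyond the Chebotarev exponent for Frobenius traces in one-parameter families of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a product of $g$ elliptic curves over $\Q(T)$ with non-constant $j$-invariants, no two of which are geometrically isogenous. We prove that a given Frobenius trace $t$ occurs for $O_A(p^{1-1/(2g+2)})$ of the fibres of $A$ over $\F_p$, and for $O_A(p^{1-1/(2g+1)})$ of them if $t=0$. It follows unconditionally that the Lang--Trotter counting function satisfies bounds with the same exponents on average over the rational fibres of $A$. The corresponding savings obtained for a single fibre by A.C.~Cojocaru and T.~Wang, under the Generalized Riemann Hypothesis, are $1/(3g+2)$ and $1/(3g+1)$. For families with full symplectic monodromy we likewise replace $2g^2+g$ by $(3g^2+g)/2$. The proofs apply Stepanov's method to Frobenius on de Rham cohomology. They rest on a zero estimate in characteristic $p$ that is optimal up to a constant.
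\end{abstract}

\maketitle

\section{Introduction}

How often can the Frobenius trace of an abelian variety take a prescribed value? S.~Lang and H.~Trotter \cite{LT} proposed an answer for elliptic curves over $\Q$. The question has since been studied in higher dimension \cite{CJS} and over function fields \cite{Ka09}. In this paper we treat one-parameter families of abelian varieties.

For an abelian variety $A_0/\Q$ and an integer $t$, let $\pi_{A_0}(x,t)$ count the primes $p\le x$ of good reduction at which the trace of Frobenius is $t$. Suppose that $A_0$ is a product of $g$ non-CM elliptic curves, no two of them geometrically isogenous. Under the Generalized Riemann Hypothesis (GRH), A.C.~Cojocaru and T.~Wang \cite{CW1} showed that, up to powers of $\log x$,
\begin{equation}\label{CW}
\pi_{A_0}(x,0)\ll x^{1-\frac1{3g+1}},\qquad
\pi_{A_0}(x,t)\ll x^{1-\frac1{3g+2}}.
\end{equation}
This extends the case $g=1$ of \cite{MMS,Zy} and improves the case $g=2$ of \cite{CJS}. For generic abelian varieties they obtained the same bounds with $2g^2+g$ in place of $3g$ \cite{CW2}. The zero-free half-planes recently announced for Dedekind zeta functions (see \cite{FSW}) can be substituted for GRH in such arguments, but give smaller savings.

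The numbers $3g$ and $2g^2+g$ are the dimensions of $\SL_2^g$ and $\Sp_{2g}$. They enter through the error term of the Chebotarev Density Theorem. They enter in the same way when one fixes $p$ and varies the fibre in a one-parameter family, where the Riemann Hypothesis is a theorem of Weil (see \cite{MS,CH}). For a family of elliptic curves one can do much better, because Deuring's class number formula bounds the number of fibres with given trace by $p^{1/2+o(1)}$ \cite{Pa}. For a family of products that formula says nothing useful about the sum of the traces.

We show that the dimension of the group can be replaced by a smaller number, the dimension of the space of Frobenius matrices modulo $p$. Let $A$ be an abelian variety over $\Q(T)$. Fix $0\ne\Delta\in\Z[T]$ such that $A$ extends to an abelian scheme over $\Z[T,1/\Delta]$. For $\lambda\in\F_p$ with $\Delta(\lambda)\neq0$, write $a_p(\lambda)$ for the Frobenius trace of the fibre $A_\lambda/\F_p$, and put
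\[
\nu_A(p,t):=\#\{\lambda\in\F_p:\ \Delta(\lambda)\ne0,\ a_p(\lambda)=t\}.
\]

\begin{theorem}\label{main}
Let $A=E_1\times\dots\times E_g$, where the $E_i$ are elliptic curves over $\Q(T)$ with non-constant $j$-invariants, pairwise non-isogenous over $\overline{\Q(T)}$. Then, for all primes $p$ and all integers $t$,
\[
\nu_A(p,t)\ll_A
\begin{cases}
p^{1-\frac1{2g+1}}&\text{if }t=0,\\[2pt]
p^{1-\frac1{2g+2}}&\text{if }t\ne0.
\end{cases}
\]
\end{theorem}

Summing over $p$ gives an unconditional improvement of \eqref{CW}, by a power of $x$, on average over any such family. Let $\mathcal P(B)$ be the set of rational numbers $\lambda=u/v$ with $|u|,|v|\le B$ and $\Delta(\lambda)\ne0$. It has $\asymp B^2$ elements for large $B$.

\begin{corollary}\label{average}
In the setting of Theorem \ref{main}, for $x\ge2$, $B\ge\sqrt x$ and $t\in\Z$,
\[
\frac1{B^2}\sum_{\lambda\in\mathcal P(B)}\pi_{A_\lambda}(x,t)\ll_A
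\begin{cases}
x^{1-\frac1{2g+1}}/\log x&\text{if }t=0,\\[2pt]
x^{1-\frac1{2g+2}}/\log x&\text{if }t\ne0.
\end{cases}
\]
\end{corollary}

The method also handles several relations at once, and then the saving need not tend to zero as $g$ grows.

\begin{corollary}\label{isogeny}
In the setting of Theorem \ref{main}, with $g\ge2$, the number of $\lambda\in\F_p$ for which $E_{1,\lambda},\dots,E_{g,\lambda}$ are all isogenous over $\F_p$ is $O_A\big(p^{2g/(3g-1)}\big)$.
\end{corollary}

This exponent is $4/5$ for $g=2$ and decreases to $2/3$.

More generally, let $A=A_1\times\dots\times A_r$ over $\Q(T)$, with $A_i$ polarized of dimension $g_i\geq1$. We say that $A$ has \emph{full monodromy} if the image of the fundamental group of $\{z\in\C:\Delta(z)\ne0\}$, acting on $H^1$ of a fibre, is Zariski dense in
\[
G:=\Sp_{2g_1}\times\dots\times\Sp_{2g_r}.
\]

\begin{theorem}\label{general}
Suppose that $A$ has full monodromy, and put
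\[
n:=\sum_{i=1}^r\frac{3g_i^2+g_i}2.
\]
Then the bounds of Theorem \ref{main} and Corollary \ref{average} hold with $n$ in place of $2g$.
\end{theorem}

For generic abelian surfaces and threefolds and $t=0$, the savings are $1/8$ and $1/16$, while those of \cite{CW2} are $1/11$ and $1/22$. We stress that our results concern families. We do not improve \eqref{CW} for an individual abelian variety over $\Q$.

\medskip

Our strategy is to reduce the equation $a_p(\lambda)=t$ modulo $p$ itself. Frobenius on the de Rham cohomology of the family is described by a matrix $\Phi(T)$ of rational functions of degree $O(p)$, which solves the Gauss--Manin equation. The equation $a_p(\lambda)=t$ implies a linear condition on $\Phi(\lambda)$. We construct a function $F(T,T^p,\Phi(T))$ that vanishes to high order wherever this condition holds. This is the method of S.A.~Stepanov \cite{St}, in the form given by E.~Bombieri \cite{Bo}. It was applied to particular truncated solutions of differential equations by D.A.~Mit'kin \cite{Mi}, D.R.~Heath-Brown \cite{HB}, and A.~Ghosh and K.~Ward \cite{GW1,GW2}, who also discuss Hasse invariants.

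The exponent is decided by how large the degree of $F$ can be while the function can still be shown to be non-zero. Our main technical result, Proposition \ref{zero}, proves non-vanishing in the whole range that a dimension count allows, up to a constant factor. Its proof adapts to characteristic $p$ the minimal degree argument of Yu.V.~Nesterenko \cite{Ne}. A relation of low degree produces a subvariety of height at most a small multiple of $p$ that is invariant under the connection. We then use the $p$-curvature, computed by N.M.~Katz \cite{Ka72}, to show that such a subvariety is invariant under all of $G$.

\medskip

\noindent{\bf General notation.}
We write $k:=\overline\F_p$, and a prime $'$ denotes $d/dT$. The Lie algebra of $G$ is $\fg=\fg_1\oplus\dots\oplus\fg_r$. Constants $c_j,C_j>0$, implied constants, and the meaning of ``$p$ large'' depend only on $A$ and on choices made in characteristic zero, unless we say otherwise. We may replace $\Delta$ by a non-zero multiple, since this changes $\nu_A(p,t)$ by $O(1)$. We call this \emph{enlarging} $\Delta$.

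\section{Degrees and Hilbert functions}

We recall two standard estimates. In this section $K$ is an infinite field, $V\subset\PP^m_K$ is an integral closed subscheme of dimension $v$, and $H_V$ is the Hilbert function of its homogeneous coordinate ring.

\begin{proposition}\label{hilbert}
For $d\ge0$ we have $H_V(d)\ge\binom{d+v}v$. If $K$ is algebraically closed, or has characteristic $p>\deg V$, then
\[
H_V(d)\le\deg V\cdot\binom{d+v}v\le\deg V\cdot(d+1)^v.
\]
\end{proposition}

\begin{proof}
The lower bound follows from Noether normalization. The upper bound holds for every geometrically reduced equidimensional scheme \cite{Ch}. In the second case $V_{\overline K}$ has no embedded components, and the multiplicities of its components are powers of $p$ \cite[\S4.7]{EGA}. They are at most $\deg V$, so $V_{\overline K}$ is reduced.
\end{proof}

\begin{proposition}\label{bezout}
Let $Z\subset V$ be the subscheme cut out by a family of forms of degree $s$. Let $W$ be an irreducible component of $Z$, of codimension $\kappa$ in $V$, that meets the regular locus of $V$. If $\mu$ is the length of $\mathcal O_{Z,W}$, then
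\[
\mu\deg W\le s^\kappa\deg V.
\]
\end{proposition}

\begin{proof}
Choose $\kappa$ linear combinations of the forms that make up a system of parameters in the regular local ring $\mathcal O_{V,W}$. Their intersection multiplicity along $W$ is the colength of the ideal they generate \cite[Proposition 7.1]{Fu}, which is at least $\mu$. Intersect $V$ with these hypersurfaces one at a time. At each step, first discard the components lying in the next hypersurface; none of these contains $W$. Each step multiplies the degree of the cycle by at most $s$.
\end{proof}

\section{The Gauss--Manin connection modulo $p$}

In Sections 3--5 we assume that $A$ has full monodromy. Put $R:=\Z[T,1/\Delta]$. After enlarging $\Delta$, each $A_i$ is an abelian scheme over $R$, and $\mathcal H_i:=H^1_{\rm dR}(A_i/R)$ has a symplectic basis whose first $g_i$ vectors span the Hodge submodule $\mathrm{Fil}_i$. In these bases the Gauss--Manin connection is
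\[
\nabla v=v'-Mv,\qquad M=(M_1,\dots,M_r)\in\fg(R).
\]
We may assume that $\Delta M$ has entries in $\Z[T]$. The induced connection on $\fg$ is $\nabla\xi=\xi'-[M,\xi]$.

These connections have regular singularities and rational exponents \cite[\S14]{Ka70}. A $\nabla$-stable subspace over $\C(T)$ gives a subspace of a fibre that is stable under monodromy, hence under $G$. Therefore:
\begin{enumerate}
\item[(a)] $\mathcal H_i\otimes\C(T)$ has no proper non-zero $\nabla$-stable subspace;
\item[(b)] the $\nabla$-stable subspaces of $\fg(\C(T))$ are the sums of some of the $\fg_i(\C(T))$.
\end{enumerate}

Let $\Omega$ be the $k$-variety of tuples $Y=(Y_1,\dots,Y_r)$, where $Y_i$ is a $2g_i\times g_i$ matrix whose columns form a basis of a Lagrangian subspace. By Witt's theorem, $G$ acts transitively on $\Omega$. Hence $\Omega$ is smooth and irreducible, of dimension
\[
\sum_i\Big(\frac{g_i(g_i+1)}2+g_i^2\Big)=n.
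\]
Write $\Pi Y_i$ for the lower $g_i\times g_i$ block of $Y_i$, and put $\tau(Y):=\sum_i\tr\Pi Y_i$.

\begin{lemma}\label{frobenius}
After enlarging $\Delta$ independently of $p$, the following holds for large $p$. There is a tuple $\Phi=(\Phi_1,\dots,\Phi_r)$ of matrices over $\F_p[T,1/\Delta]$, with values in $\Omega$, such that:
\begin{enumerate}
\item[(i)] $\Phi'=M\Phi$;
\item[(ii)] for $\lambda\in\F_p$ with $\Delta(\lambda)\ne0$, the Frobenius trace of $A_{i,\lambda}$ is congruent to $\tr\Pi\Phi_i(\lambda)$ modulo $p$;
\item[(iii)] every pole in $\PP^1$ of an entry of $\Phi$ has order $O(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work modulo $p$. Relative Frobenius induces a horizontal map $\mathcal H_i^{(p)}\to\mathcal H_i$ with kernel $\mathrm{Fil}_i^{(p)}$. Its image is a direct summand of rank $g_i$, and its formation commutes with base change \cite[\S2.3]{Ka72}. The image is isotropic, because Frobenius multiplies the pairing by $p$. Let the columns of $\Phi_i$ be the images of the last $g_i$ basis vectors of $\mathcal H_i^{(p)}$. Vectors pulled back by Frobenius are horizontal, which gives (i).

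On $H^1_{\rm dR}(A_{i,\lambda})$ the Frobenius endomorphism has matrix $(0\ \ \Phi_i(\lambda))$. This space is the reduction modulo $p$ of crystalline cohomology, which gives (ii).

For (iii), consider first the Hasse--Witt matrix $\Pi\Phi_i$. It is the matrix of the $p$-th power map on $\mathrm{Lie}(A_i^\vee)=H^1(A_i,\mathcal O)$ \cite[\S15, Theorem 3]{Mu}. Let $\theta_1,\dots,\theta_{g_i}$ be the invariant derivations on $A_i^\vee$ corresponding to our basis. Over $\Q(T)$, choose generators $x_1,\dots,x_s$ for the ring of an affine neighbourhood of the origin. We take them to vanish at the origin, with the differentials of $x_1,\dots,x_{g_i}$ dual there to the $\theta_j$. After enlarging $\Delta$, these choices spread out over $R$, and
\[
\theta_jx_l=P_{jl}(x_1,\dots,x_s)
\]
for polynomials $P_{jl}$ with coefficients in $R$. The entries $(\theta_j^px_l)(0)$ of $\Pi\Phi_i$ are then forms of degree $p$ in these finitely many coefficients. So their poles have order $O(p)$.

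Now define matrices $\Pi_0:=\Pi$ and $\Pi_{j+1}:=\Pi_j'+\Pi_jM_i$. Their common kernel over $\Q(T)$ is $\nabla$-stable and lies in $\mathrm{Fil}_i\otimes\Q(T)$, so it is zero by (a). After enlarging $\Delta$, we therefore have a finite sum $\sum_jQ_j\Pi_j=I$ with matrices $Q_j$ over $R$. By (i), $\Pi_j\Phi_i$ is the $j$-th derivative of $\Pi\Phi_i$. Thus
\[
\Phi_i=\sum_jQ_j\,(d/dT)^j(\Pi\Phi_i),
\]
and (iii) follows.
\end{proof}

\begin{lemma}\label{curvature}
For large $p$, the $p$-curvature $\psi:=\nabla^p$ lies in $\fg(\F_p(T))$ and has a non-zero component in every $\fg_i$.
\end{lemma}

\begin{proof}
The operator $\psi$ is linear, and
\[
\langle\psi v,w\rangle+\langle v,\psi w\rangle=(d/dT)^p\langle v,w\rangle=0.
\]
By \cite[Theorem 3.2]{Ka72}, the map that $\psi$ induces between the graded pieces of the conjugate filtration of $\mathcal H_i$ is, up to sign, the Frobenius twist of the Kodaira--Spencer map $\mathrm{Fil}_i\to\mathcal H_i/\mathrm{Fil}_i$. The latter is non-zero in characteristic zero by (a), hence also modulo all large $p$.
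\end{proof}

Property (b) fails in characteristic $p$, since $\psi$ spans a stable line. It does remain true for subspaces of small height.

\begin{lemma}\label{rigid}
There is $c_1>0$ with the following property for large $p$. Let $K$ be a field of characteristic $p$. Let $\fs\subset\fg(K(T))$ be a $\nabla$-stable subspace with a basis whose coordinates are polynomials of degree at most $c_1p$. Then $\fs$ is the sum of some of the $\fg_i(K(T))$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset\PP^1$ be the reduced divisor made of $\infty$ and the zeros of $\Delta$. There is a vector bundle $\mathcal G$ on $\PP^1_\Q$, with generic fibre $\fg(\Q(T))$, on which $\nabla$ has logarithmic poles along $\Sigma$ and residues with rational eigenvalues. Let $m$ be a common denominator of these eigenvalues. Spread everything out over some $\Z[1/m']$. For a fixed effective divisor $E$ we have
\[
\fg\otimes\mathcal O(-E)\subset\mathcal G\subset\fg\otimes\mathcal O(E).
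\]

Let $\mathcal S\subset\mathcal G_K$ be the subbundle with generic fibre $\fs$. It is stable under the logarithmic connection. The displayed inclusions and the hypothesis on the basis give
\[
|\deg\mathcal S|\ll c_1p+1,
\]
with an implied constant independent of $c_1$. The residue theorem for $\det\mathcal S$ gives the identity
\[
\deg\mathcal S=-\sum_{z\in\Sigma(\overline K)}\tr\big(\mathrm{Res}_z\nabla\mid\mathcal S_z\big)
\]
in $\overline K$. Each trace is a sum of some of the eigenvalues of the residue on $\mathcal G_z$. So $m\deg\mathcal S$ is congruent modulo $p$ to an integer of size $O(1)$. If $c_1$ is small and $p$ is large, this congruence is an equality. Hence $\deg\mathcal S=O(1)$.

The $\nabla$-stable subbundles of $\mathcal G$ with degree in this bounded range are parametrized by a scheme $\mathcal Q$ of finite type over $\Z[1/m']$. Indeed, stability is a closed condition on the locus of subbundles in a Quot scheme. After increasing $m'$, the sums of factors give $2^r$ sections of $\mathcal Q$. By (b), their complement in $\mathcal Q$ has no complex points. It therefore lies over finitely many primes.
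\end{proof}

\section{Invariant subvarieties}

Fix $\epsilon\in\{0,1\}$. Let $\PP^m$ be the projective space whose coordinates are $Y_0$ and the entries of $Y$. Write $\mathbf Y$ for the column of all these coordinates. The group $G$ acts linearly on $\mathbf Y$, fixing $Y_0$. Put
\[
X^\circ:=\{(\epsilon:Y):Y\in\Omega\},\qquad X:=\overline{X^\circ}\subset\PP^m_k,\qquad N:=\dim X=n-1+\epsilon.
\]
Then $X^\circ$ is a single $G$-orbit, so it is smooth and open in $X$. Also $\deg X=O(1)$, because $X$ is a component of a set defined by boundedly many equations of degree at most $2$.

Let $U$ be a second indeterminate, and put
\[
K:=k(U),\qquad L:=K(T),\qquad\cX:=\PP^1_K\times_KX_K.
\]
For $\xi\in\fg(L)$, let $\partial_\xi$ be the $L$-linear derivation of $L[\mathbf Y]$ with $\partial_\xi\mathbf Y=\xi\mathbf Y$. Let $\partial$ be the $K$-linear derivation with
\[
\partial T=1,\qquad\partial\mathbf Y=M\mathbf Y.
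\]
All these derivations preserve the ideal of $X$. On linear forms, $\partial$ is the connection dual to $\nabla$. Checking on generators, we find
\begin{equation}\label{brackets}
[\partial,\partial_\xi]=\partial_{\nabla\xi},\qquad\partial^p=-\partial_\psi.
\end{equation}

Let $W\subset\cX$ be an integral closed subscheme of dimension $w$ that dominates $\PP^1_K$. Its generic fibre $W_L\subset\PP^m_L$ has a homogeneous prime ideal $\fq\subset L[\mathbf Y]$. We call $W$ \emph{invariant} if $\partial\fq\subset\fq$. Its \emph{height} is $h(W):=(\eta^w\cdot W)\ge0$, where $\eta$ is the hyperplane class of $\PP^m$.

\begin{proposition}\label{invariant}
There is $0<c_2<1$ with the following property for large $p$. If $W$ is invariant, meets $\PP^1\times X^\circ$, and satisfies
\[
h(W)+w\deg W_L\le c_2p,
\]
then $W=\cX$.
\end{proposition}

\begin{proof}
We pass to the Chow form of $W$. Let $u=(u_1,\dots,u_w)$ be $w$ rows of $m+1$ indeterminates, viewed as hyperplanes. Consider the incidence scheme
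\[
\{u_1\mathbf Y=\dots=u_w\mathbf Y=0\}\subset W\times(\check\PP^m)^w.
\]
It is an iterated projective bundle over $W$, so it is integral. It maps generically finitely onto a hypersurface in $\PP^1\times(\check\PP^m)^w$. Let $f\in K[T,u]$ be the irreducible equation of this hypersurface. The projection formula gives
\begin{equation}\label{chow}
\deg_Tf\le h(W),\qquad\deg_{u_j}f\le\deg W_L\quad(1\le j\le w).
\end{equation}
By elimination, an element $b\in L[u]$ is a multiple of $f$ if and only if
\begin{equation}\label{elim}
b\cdot(\mathbf Y)^s\subset(\fq,u_1\mathbf Y,\dots,u_w\mathbf Y)\quad\text{for some }s,
\end{equation}
where $(\mathbf Y)$ is the ideal generated by the coordinates.

Extend the derivations by $\partial u_j=-u_jM$ and $\partial_\xi u_j=-u_j\xi$. They then kill each $u_j\mathbf Y$, and \eqref{brackets} still holds. Since $\fq$ is $\partial$-stable, $\partial$ preserves condition \eqref{elim}. It also preserves degrees in $u$. Hence $\partial f\in Lf$.

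Consider the $L$-subspace
\[
\fs:=\{\xi\in\fg(L):\ \partial_\xi f\in Lf\}.
\]
By \eqref{brackets}, it is $\nabla$-stable and contains $\psi$. It is the isomorphic image, under the first projection, of the kernel of $(\xi,c)\mapsto\partial_\xi f-cf$. By \eqref{chow}, the matrix of this linear map has polynomial entries of degree at most $h(W)$. Cramer's rule then gives a basis of $\fs$ with polynomial coordinates of degree at most $h(W)\dim\fg$. If $c_2\le c_1/\dim\fg$, Lemma \ref{rigid} shows that $\fs$ is a sum of factors. As $\psi\in\fs$, Lemma \ref{curvature} gives $\fs=\fg(L)$.

Next let $\xi\in\fg_i(k)$ be of the form $v\mapsto\langle v,v_0\rangle v_0$. Since $\xi^2=0$, the derivation $\partial_\xi$ is locally nilpotent. Together with $\partial_\xi f\in Lf$, this forces $\partial_\xi f=0$. So $f(u(1-s\xi))$ has zero derivative with respect to $s$. Its degree in $s$ is at most $w\deg W_L<p$, so it does not depend on $s$. The transvections $1-s\xi$ generate $G(k)$, which is Zariski dense in $G_{\overline L}$. Thus $f$ is $G$-invariant.

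A point of $\PP^m(\overline L)$ lies on $W_L$ exactly when $f$ vanishes at all $w$-tuples of hyperplanes through it. Hence $W_L(\overline L)$ is $G$-stable. It meets the dense orbit $X^\circ$, so it is all of $X(\overline L)$.
\end{proof}

\section{A zero estimate}

Let $\cR=\bigoplus_d\cR_d$ be the homogeneous coordinate ring of $X$. Let $\cF(a,d)$ be the space of elements of $K[T]\otimes_k\cR_d$ of degree at most $a$ in $T$. Define a homomorphism of $k$-algebras
\[
\ev:K[T]\otimes_k\cR\longrightarrow k(T),\qquad U\mapsto T^p,\quad T\mapsto T,\quad\mathbf Y\mapsto(\epsilon,\Phi(T)).
\]
The derivation $\delta:=\Delta\partial$ maps $\cF(a,d)$ into $\cF(a+C_0,d)$ for some constant $C_0\geq1$. By Lemma \ref{frobenius}(i) and the identity $(T^p)'=0$,
\begin{equation}\label{chain}
\ev(\delta F)=\Delta\cdot(\ev F)'.
\end{equation}

\begin{proposition}\label{zero}
There are constants $c_3,\rho_0>0$ with the following property for large $p$. If $\rho\ge\rho_0$ and $d\ge1$ are integers with
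\[
\rho\,d^{N+1}\le c_3p,
\]
then $\ev$ is injective on $\cF(\rho d,d)$.
\end{proposition}

The range is optimal up to the value of $c_3$. Indeed, $\cF(\rho d,d)$ has dimension $\asymp\rho d^{N+1}$ over $K$, while $k(T)$ has dimension $p$ over $k(T^p)$.

\begin{proof}
Fix a constant $C_1\ge2^{N+1}(N+1)\deg X$ and an integer $e>2\,N!\,C_1$. Put $\rho_0:=C_0(N+1)e$ and $c_3:=c_2/C_1$, and assume $p>e$. Suppose that the assertion fails for some $\rho$. Take the least $d\ge1$ for which some $0\ne F\in\cF(\rho d,d)$ has $\ev F=0$.

The map $\ev$ defines a closed point $P\in\cX$. It lies in the smooth open set $\{\Delta\ne0\}\times X^\circ$, above the point $T^p=U$ of $\PP^1_K$, which has degree $p$. By \eqref{chain}, all the $\delta^jF$ vanish at $P$.

Embed $\cX$ in a projective space by means of $\cF(\rho,1)$. The part of degree $s$ of its homogeneous coordinate ring is then $\cF(\rho s,s)$, and $\deg\cX=(N+1)\rho\deg X$. Below, degrees and Hilbert functions of subschemes of $\cX$ refer to this embedding.

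\medskip
\emph{Step 1: a subvariety of small degree through $P$.}
For $0\le i\le N+1$, let $Z_i\subset\cX$ be cut out by the products of
\[
F,\ \delta F,\ \dots,\ \delta^{ie}F
\]
with the elements of $\cR_d$. Since $\rho\ge\rho_0$, these products lie in $\cF(2\rho d,2d)$, and we regard them as forms of degree $2d$. The $N+2$ integers $\dim_PZ_i$ are non-increasing and lie in $[0,N]$, so two consecutive ones agree. Hence, for some $i$, the schemes $Z_i$ and $Z_{i+1}$ have a common irreducible component $W$ through $P$.

Give $W$ its reduced structure. Let $w$ be its dimension, $\kappa=N+1-w\ge1$ its codimension, and $\mu$ the length of $\mathcal O_{Z_i,W}$. Proposition \ref{bezout} gives
\begin{equation}\label{degW}
\mu\deg W\le C_1\rho\,d^{\kappa}\le c_2p<p.
\end{equation}
If $W$ did not dominate $\PP^1_K$, it would be a scheme over $K(U^{1/p})$, and $p$ would divide $\deg W$. So $W$ dominates $\PP^1_K$. Computing its degree, we get
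\begin{equation}\label{height}
\deg W=h(W)+\rho\,w\deg W_L\ge\rho.
\end{equation}
As $W\ne\cX$, Proposition \ref{invariant} shows that $W$ is not invariant.

\medskip
\emph{Step 2: the length $\mu$ exceeds $e$.}
Let $\mathcal O$ be the localization of $L\otimes_k\cR$ at the prime of $W$, with maximal ideal $\mathfrak m$. Then $\mu$ is the length of $\mathcal O/\mathfrak a$, where $\mathfrak a=(F,\dots,\delta^{ie}F)$. For $j\ge0$ put
\[
\mathfrak m_j:=\{b\in\mathcal O:\ b,\delta b,\dots,\delta^jb\in\mathfrak m\}.
\]
By Leibniz's rule these are ideals, and $\mathfrak a\subset\mathfrak m_e$ because $W\subset Z_{i+1}$. Since $W$ is not invariant, there is $y\in\mathfrak m$ with $\delta y\notin\mathfrak m$. For $1\le j\le e<p$ we have $y^j\in\mathfrak m_{j-1}$ and
\[
\delta^j(y^j)\equiv j!\,(\delta y)^j\not\equiv0\pmod{\mathfrak m}.
\]
So the chain $\mathcal O\supset\mathfrak m_0\supset\dots\supset\mathfrak m_e$ is strictly decreasing, and $\mu\ge e+1$. By \eqref{degW},
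\begin{equation}\label{small}
\deg W\le C_1\rho\,d^\kappa/e.
\end{equation}

\medskip
\emph{Step 3: a relation of lower degree.}
If $d=1$, then \eqref{small} contradicts \eqref{height}. Let $d\ge2$. Since $\deg W<p$, Proposition \ref{hilbert} and \eqref{small} give
\[
H_W(d-1)\le d^w\deg W\le\frac{C_1}e\,\rho\,d^{N+1}<\frac{\rho\,d^{N+1}}{2\,N!}.
\]
On the other hand,
\[
\dim_K\cF(\rho(d-1),d-1)\ge\rho(d-1)\binom{d-1+N}N\ge\frac{\rho\,d^{N+1}}{2\,N!}.
\]
Hence some non-zero element of $\cF(\rho(d-1),d-1)$ vanishes on $W$, and in particular at $P$. This contradicts the minimality of $d$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Setting and basic properties}

We first recall why the products in Theorem \ref{main} have full monodromy. Each $E_i$ has non-constant $j$-invariant, so its monodromy group has finite index in $\SL_2(\Z)$. By Ribet's lemma on products of simple Lie algebras \cite[pp.~790--791]{Ri}, it suffices to show that the Lie algebra of the Zariski closure of the monodromy group maps onto each $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$.

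If this failed for a pair $i\ne j$, the image would be the graph of an automorphism of $\mathfrak{sl}_2$, necessarily inner. On a finite cover of the base, the invariants of monodromy in $\mathrm{Hom}(H^1(E_j),H^1(E_i))$ would then form a rational line. By the theorem of the fixed part, this line is a sub-Hodge structure, so it has type $(0,0)$. It therefore comes from an isogeny \cite[4.1.2 and 4.4.3]{De}, contrary to hypothesis.

Thus Sections 3--5 apply with $r=g$, all $g_i=1$, and $n=2g$.

\subsection{The auxiliary function}

The next proposition holds for every $A$ with full monodromy and for both values of $\epsilon$.

\begin{proposition}\label{stepanov}
Let $1\le c\le N$. Let $Z\subset X$ be a reduced closed subscheme of pure codimension $c$ and of degree at most $b$. Then
\[
\#\{\lambda\in\F_p:\ \Delta(\lambda)\ne0,\ (\epsilon:\Phi(\lambda))\in Z\}\ll_{A,b}p^{1-\frac c{N+c+1}}.
\]
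\end{proposition}

\begin{proof}
Constants in this proof may depend on $b$, and we may assume that $p$ is large. Let $S$ be the set being counted. Put
\[
d:=\big\lfloor(c_3p)^{1/(N+c+1)}\big\rfloor,\qquad\rho:=d^c,\qquad a:=d^{c+1},\qquad s:=\lfloor c_4a\rfloor,
\]
where $0<c_4<1$ will be chosen below. Then $s\le a<p$, and Proposition \ref{zero} applies to $\cF(a,d)$.

Consider the $k$-vector space of all $F\in k[T,U]\otimes_k\cR_d$ with $\deg_TF\le a$ and $\deg_UF\le d$. By Proposition \ref{hilbert}, its dimension is at least $a\,d^{N+1}/N!$. We impose the $k$-linear conditions
\begin{equation}\label{conditions}
(\delta^jF)\big|_{U=T}\ \text{ vanishes on }\ \mathbb A^1\times Z\qquad(0\le j<s).
\end{equation}
Each $(\delta^jF)|_{U=T}$ has degree $O(a)$ in $T$. Applying Proposition \ref{hilbert} to the components of $Z$ gives $H_Z(d)\le b(d+1)^{N-c}$. So the number of conditions is
\[
O\big(s\,a\,d^{N-c}\big)=O\big(c_4\,a\,d^{N+1}\big),
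\]
with an implied constant independent of $c_4$. For small $c_4$ there is therefore a solution $F\ne0$. By Proposition \ref{zero}, the rational function
\[
\Psi(T):=\ev F=F\big(T,T^p,\epsilon,\Phi(T)\big)
\]
is not zero.

Let $\lambda\in S$. Since $\lambda^p=\lambda$, it follows from \eqref{chain} and \eqref{conditions} that $(\Delta\,d/dT)^j\Psi$ vanishes at $\lambda$ for all $j<s$. As $\Delta(\lambda)\ne0$ and $s<p$, the function $\Psi$ has a zero of order at least $s$ at $\lambda$.

The poles of $\Psi$ lie at $\infty$ and at the zeros of $\Delta$. By Lemma \ref{frobenius}(iii), they have order $O(a+pd)=O(pd)$. Hence $\Psi$ has $O(pd)$ zeros, counted with multiplicity, and
\[
\#S\ll\frac{pd}s\ll\frac p{d^{\,c}}\ll p^{1-\frac c{N+c+1}}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main} for arbitrary $t$}\label{anyt}

We may assume that $p$ is large. Take $\epsilon=1$, so that $N=n$. Every tuple of invertible matrices occurs as $(\Pi Y_1,\dots,\Pi Y_r)$ for some $Y\in\Omega$, so $\tau$ is not constant on $\Omega$. Hence the equation $\tau(Y)=tY_0$ defines a closed subset $Z\subset X$ of pure codimension one and of degree at most $\deg X=O(1)$.

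If $a_p(\lambda)=t$, then $(1:\Phi(\lambda))\in Z$ by Lemma \ref{frobenius}(ii). Proposition \ref{stepanov} with $c=1$ gives
\[
\nu_A(p,t)\ll_Ap^{1-\frac1{n+2}},
\]
uniformly in $t$.

\subsection{Proof of Theorem \ref{main} for $t=0$}\label{tzero}

The equation $\tau(Y)=0$ is homogeneous, so we can take $\epsilon=0$ and $N=n-1$. The same argument now gives
\[
\nu_A(p,0)\ll_Ap^{1-\frac1{n+1}}.
\]
Since $n=2g$, Theorem \ref{main} is proved.

\subsection{Proof of Corollaries \ref{average} and \ref{isogeny}}\label{cors}

Let $p\le x\le B^2$. The coprime pairs $(u,v)$ reducing to a given point of $\PP^1(\F_p)$ lie in a sublattice of $\Z^2$ of index $p$. If this lattice has two independent vectors in $[-B,B]^2$, then it has $O(B^2/p)$ vectors there. Otherwise it has at most two coprime pairs there. So each point of $\PP^1(\F_p)$ is the reduction of $O(B^2/p)$ elements of $\mathcal P(B)$.

Only $O(1)$ points of $\PP^1(\F_p)$ are infinite or are zeros of $\Delta$. If $\lambda$ reduces to any other point $\bar\lambda$, then $A_\lambda$ has good reduction at $p$, with trace $a_p(\bar\lambda)$. Put $\theta=1/(n+1)$ if $t=0$ and $\theta=1/(n+2)$ otherwise. Then
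\[
\frac1{B^2}\sum_{\lambda\in\mathcal P(B)}\pi_{A_\lambda}(x,t)\ll\sum_{p\le x}\frac{\nu_A(p,t)+1}p\ll\sum_{p\le x}p^{-\theta}\ll\frac{x^{1-\theta}}{\log x}.
\]
This proves Corollary \ref{average}.

For Corollary \ref{isogeny}, take $\epsilon=0$, so that $X=\PP^{2g-1}$. Isogenous curves over $\F_p$ have equal traces. By Lemma \ref{frobenius}(ii), the points $(0:\Phi(\lambda))$ in question lie on the linear subspace
\[
\Pi Y_1=\dots=\Pi Y_g,
\]
which has codimension $g-1$. Proposition \ref{stepanov} gives the exponent
\[
1-\frac{g-1}{3g-1}=\frac{2g}{3g-1}.
\]

\subsection{Proof of Theorem \ref{general}}

Subsections \ref{anyt} and \ref{tzero}, and the proof of Corollary \ref{average} in Subsection \ref{cors}, use only that $A$ has full monodromy. Their bounds are stated in terms of $n$, so they prove Theorem \ref{general} as well.

\section{Final remarks}

The loss in the exponent can be read off from Proposition \ref{stepanov}. Saving a factor $d$ on a hypersurface requires forms of degree $d$ on $X$ and polynomials of degree about $d^2$ in $T$. This gives a space of dimension about $d^{N+2}$ over $k(T^p)$, and $\ev$ cannot be injective on a space of dimension greater than $p$. A better exponent would therefore need a different auxiliary construction, as the zero estimate has no room for improvement. The heuristics of Lang and Trotter suggest $\nu_A(p,t)\ll p^{1/2+\varepsilon}$, and our bounds remain far from this.

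The proof differentiates with respect to the parameter of the family, and it counts many parameters at a single prime. For one abelian variety over $\Q$, the prime plays the role of the parameter, and we have no substitute for this derivative. We leave open whether the exponents of Corollary \ref{average} hold for every individual product of pairwise non-isogenous non-CM elliptic curves, even under GRH.

\end{document}
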